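\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{openprob}{Open Problem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of stable intersection for a pair of middle-$\alpha$ Cantor sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pourbarat found middle Cantor sets $C_\alpha$ and $C_\beta$ that have stable intersection although their thickness product is below one, and such that $C_\alpha-\lambda C_\beta$ contains an interval whenever $\lambda\neq0$. We give a short, self-contained proof. It rests on an elementary variant of the inductive step of the gap lemma, in which the overlap of two intervals is kept outside a prescribed set.
\end{abstract}

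\section{Introduction}

When a surface diffeomorphism unfolds a homoclinic tangency associated with a horseshoe, new tangencies correspond to common points of two regular Cantor sets on a line. If small perturbations cannot separate these sets, the tangencies persist (see [PT] and [M1]). The same question governs the arithmetic difference
\[
K-K'=\{x\in\mathbb R\mid K\cap(K'+x)\neq\emptyset\},
\]
which also enters the study of the Markov and Lagrange spectra (see [M2]). Palis conjectured that this difference typically has measure zero or contains an interval. The affine case is unresolved (see [T] and the introduction of [GLW]).

We first fix the terminology. A Cantor set is \emph{regular} if it is the maximal invariant set of a mixing, expanding $C^{1+\eta}$ map $\psi$ on finitely many disjoint compact intervals, which form its \emph{Markov partition}. The endpoints of these intervals lie in the set, and $\psi$ maps each interval onto the convex hull of a union of some of them. Two regular Cantor sets are \emph{close} if corresponding endpoints of their partitions are close, their maps are $C^1$ close, and the H\"older exponents and constants of the derivatives are close.

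\medskip\noindent\textbf{Definition.} For $r>2$ and $\alpha=1-2/r$, the \emph{middle-$\alpha$ Cantor set} $C_\alpha$ is given by $x\mapsto rx$ on $[0,1/r]$ and $x\mapsto rx-r+1$ on $[1-1/r,1]$. We call $r$ its \emph{slope}.

\medskip\noindent\textbf{Definition.} A pair $(K,K')$ of regular Cantor sets has \emph{stable intersection} if $\widetilde K\cap\widetilde K'\neq\emptyset$ for all regular pairs $(\widetilde K,\widetilde K')$ close enough to it.

\medskip\noindent\textbf{Definition.} On each side of a bounded gap $U$ of $K$ lies a \emph{bridge}, which reaches to the nearest gap at least as long as $U$. The \emph{thickness} $\tau(K)$ is the infimum of the ratios $|\text{bridge}|/|U|$. A middle Cantor set of slope $r$ has thickness $1/(r-2)$.

\medskip
The classical results are the following, where $HD$ is Hausdorff dimension.

I) There is no stable intersection when $HD(K)+HD(K')<1$ (see [PT]).

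II) There is stable intersection when $\tau(K)\tau(K')>1$ and neither set lies in the closure of a gap, bounded or not, of the other. This comes from Newhouse's gap lemma (see [N] and [PT]).

III) For generic regular pairs with $HD(K)+HD(K')>1$, some translate of $K'$ has stable intersection with $K$ (see [MY]).

Moreira [M1] refined II) by treating left and right bridges separately, and affine examples that escape his tests are given in [HMP] and [P2]. For middle Cantor sets the left and right bridges are equal, and III) says nothing about any given pair. This leaves the following question.

\begin{problem}
Can two middle Cantor sets with $\tau(K)\tau(K')<1$ have stable intersection?
\end{problem}

Pourbarat [P1] showed that they can, using the slopes $p=\gamma^{40}$ and $q=\gamma^{31}$ with $\gamma=1.0321$. His proof, the only one we know, uses the Moreira--Yoccoz criterion on limit geometries. He applies it to a plane region with two triangles removed. Its recurrence is established by a case analysis of the projections of fourteen squares, followed by two paving inductions.

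We replace this construction by one observation, Lemma 1. Suppose we want the overlap of two intervals to stay outside a set $H$ as we descend through the Cantor sets. This is possible at every step at which a certain number lies outside $H+H$. That number depends on lengths alone, so relative positions need not be followed. Stability then comes directly from bounded distortion, without limit geometries or the criterion of [MY].

Several ingredients are borrowed. The idea of a recurrent family of configurations is from [MY]. The case $H=(-\infty,0)$ of Lemma 1, with the steps taken in order of size, is the classical argument behind Kakeya's theorem on subsums [K] and the gap lemma. From [P1] we keep the example, the return times $(31,40)$, $(7,9)$, $(24,31)$, and the distinction between two ranges of length ratios. Four rows of our table correspond to overlaps computed there. What we add is the use of the forbidden set $H$ and the resulting short proof.

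In Section 2, we describe the Cantor sets near a middle Cantor set and define the depths of a pair of intervals.

In Section 3, we prove Lemma 1 and compute the number that appears in it.

In Section 4, we prove Pourbarat's theorem and its consequence for arithmetic differences.

\section{Basic definitions}

Removing a gap $(b,c)$ from an interval $[a,d]$, where $a<b<c<d$, leaves its left and right \emph{children} $[a,b]$ and $[c,d]$.

\medskip\noindent\textbf{Definition.} A Cantor set has \emph{type} $(r,\delta)$ if it equals $\bigcap_n E_n$, where $E_0$ is a compact interval and $E_{n+1}$ is obtained by replacing each component $I$ of $E_n$ with two children $I_0,I_1$ such that
\[
\Big|\frac{|I_k|}{|I|}-\frac1r\Big|\le\delta\qquad(k=0,1).
\]
The components of $E_n$ are the \emph{basic intervals} of generation $n$.

\medskip
Smoothness is used only in the next statement, which is the standard distortion estimate (compare [PT]).

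\begin{proposition}
Let $C$ be the middle Cantor set of slope $r$, and let $\lambda,\delta>0$. Every regular Cantor set close enough to $\lambda C$ has type $(r,\delta)$.
\end{proposition}

\noindent\textbf{Proof.} Let the nearby set be defined by $\psi$ on $P_0\cup P_1$, and let $P$ be its convex hull. By closeness and the Markov property, $\psi$ maps each $P_k$ increasingly onto $P$. Put $E_n=\psi^{-n}(P)$. Then $\psi^n$ maps each component $I$ of $E_n$ onto $P$, and its children $I_k$ onto $P_k$.

We may assume that $\psi'\ge2$ and that $\log\psi'$ is H\"older with a fixed exponent $\eta$ and a fixed constant. We may also assume $|\log\psi'-\log r|\le\sigma$, with $\sigma$ as small as we wish. Since $|\psi^{n-j}(I)|\le2^{-j}|P|$, there is a fixed $M$ such that
\[
\Big|\log\frac{(\psi^n)'(x)}{(\psi^n)'(y)}\Big|\le D:=\sum_{j\ge1}\min\{2\sigma,\,M2^{-j\eta}\}\qquad(x,y\in I).
\]
Hence $|I_k|/|I|$ is within a factor $e^{D}$ of $|P_k|/|P|$. As the neighborhood shrinks, $D\to0$ and $|P_k|/|P|\to1/r$. $\Box$

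\medskip\noindent\textbf{Definition.} The two \emph{depths} of a pair $(I,J)$ of compact intervals are
\[
\max I-\min J\qquad\text{and}\qquad\max J-\min I.
\]
A \emph{cut} replaces one of the intervals by one of its children. Its \emph{surplus} $w$ is the length of the other interval minus the length of the removed gap.

\medskip
The depths add up to $|I|+|J|$, and a reflection of the line exchanges them. The intervals meet exactly when both depths are nonnegative.

\section{Transfer of depths by a cut}

\begin{lemma}
Let $H\subset\mathbb R$, and suppose that both depths of $(I,J)$ lie outside $H$. If a cut has surplus $w\notin H+H$, then the child can be chosen so that both depths of the new pair lie outside $H$.
\end{lemma}

\noindent\textbf{Proof.} By symmetry, let the gap $(b,c)$ be removed from $I$. Either choice of child leaves one depth unchanged. The other depth becomes $b-\min J$ for the left child and $\max J-c$ for the right child. These two numbers add up to $w$, so they cannot both lie in $H$. $\Box$

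\medskip
Now fix slopes $p>q>2$ and put
\[
A:=\frac1{p-1}<B:=\frac1{q-1}.
\]
We call $u:=|I|/A$ and $v:=|J|/B$ the \emph{sizes} of $I$ and $J$. A cut is \emph{exact} if both children have length $|I|/p$, for a cut of $I$, or $|J|/q$, for a cut of $J$. It then divides $u$ by $p$, or $v$ by $q$. The \emph{size of an exact cut} is the size of the child it produces.

In an exact cut of $I$ of size $t$, the children have length $At$ and their parent has length $pAt=(1+A)t$. So the gap has length $(1-A)t$, and the right child is the left child translated by $t$. The same holds for $J$, with $B$ in place of $A$. If the interval not being cut has size $s$, we get
\begin{equation}\label{surplus}
w=\begin{cases}Bs-(1-A)t&\text{for a cut of }I,\\ As-(1-B)t&\text{for a cut of }J.\end{cases}
\end{equation}
In both cases,
\begin{equation}\label{lower}
w\ge A(s-t)-(1-A-B)t\qquad\text{if }s\ge t.
\end{equation}

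\section{Construction of a recurrent set}

\begin{theorem}[Pourbarat]
Let $\gamma=1.0321$, and let $K$ and $K'$ be the middle Cantor sets with convex hull $[0,1]$ and slopes
\[
p=\gamma^{40}=3.538923\ldots,\qquad q=\gamma^{31}=2.663024\ldots.
\]
Then $\tau(K)\tau(K')<1$, and $(K,K')$ has stable intersection.
\end{theorem}

\noindent\textbf{Proof.} The thickness product is $1/((p-2)(q-2))=0.9800\ldots$. We shall prove stable intersection of $(K,\lambda K')$ for every $\lambda>0$.

Here $A=0.3938677\ldots$ and $B=0.6013141\ldots$, so $A\log\gamma>0.0124$ and $1-A-B<0.0049$. Since $\gamma^\kappa-1\ge\kappa\log\gamma$, inequality \eqref{lower} gives
\begin{equation}\label{kappa}
w\ge(0.0124\,\kappa-0.0049)\,t\qquad\text{if }s=\gamma^\kappa t,\ \kappa\ge0.
\end{equation}

\noindent\textbf{Definition.} Put $\varepsilon:=10^{-5}$. The \emph{phase} of a pair with sizes $u,v$ is $\theta:=\log_\gamma(u/v)$. The pair is \emph{good} if $|\theta|<0.6$ and both depths exceed $\varepsilon v$.

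\medskip
Being good is an open condition, invariant under affine changes of coordinate. The good pairs recur with room to spare:

\begin{proposition}
From any good pair $(I,J)$, by making between $1$ and $40$ exact cuts of each interval, one can reach a pair $(I',J')$ whose phase lies in $[-\frac12,\frac12]$ and whose depths exceed $2\varepsilon v'$, where $v'$ is the size of $J'$.
\end{proposition}

\noindent\textbf{Proof.} We cut $I$ a total of $m$ times and $J$ a total of $n$ times, which adds $31n-40m$ to the phase $\theta$. Take
\[
(m,n)=\begin{cases}(31,40)&\text{if }|\theta|\le\frac12,\\ (7,9)&\text{if }\theta>\frac12,\\ (24,31)&\text{if }\theta<-\frac12.\end{cases}
\]
The final phase $\theta'$ is $\theta$, $\theta-1$ or $\theta+1$ respectively, so $|\theta'|\le\frac12$.

Rescale so that $v'=1$, and put $\rho:=\gamma^{\theta'}$. The initial depths exceed $\varepsilon q^n$, and the cuts have sizes
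\[
\rho p^i\quad(0\le i<m)\qquad\text{and}\qquad q^j\quad(0\le j<n).
\]
Perform them from the largest to the smallest. At a cut of size $t$, the size $s$ of the other interval is either its initial size or the size of an earlier cut. Hence $s=\gamma^\kappa t$ with $\kappa\ge0$. Writing $\{s,t\}=\{\rho p^i,q^j\}$, we have
\begin{equation}\label{lattice}
\kappa=|40i-31j+\theta'|.
\end{equation}

\noindent\textbf{Case 1.} $|\theta'|>0.4$. Every cut has $\kappa>0.4$ and $t\ge\gamma^{-1/2}>0.98$, so $w>4\varepsilon$ by \eqref{kappa}. Apply Lemma 1 at each cut with $H=(-\infty,2\varepsilon]$.

\medskip
\noindent\textbf{Case 2.} $|\theta'|\le0.4$. Then $0.987<\rho<1.013$, and $(m,n)=(31,40)$ because $|\theta|<0.6$. The last cuts will be unable to handle depths near $1$ or $2$, so we forbid these from the start. Put
\[
H:=(-\infty,\,0.001]\cup[0.98,\,1.005]\cup[1.98,\,2.015],
\]
so that
\[
H+H=(-\infty,\,2.016]\cup[2.96,\,3.02]\cup[3.96,\,4.03].
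\]
The initial depths exceed $\varepsilon q^{40}>3$ and so lie outside $H$. We claim that $w\notin H+H$ for all cuts except the last three, whose sizes are $q$, $\rho$ and $1$.

If $t\ge2000$, then $0<i<31$ or $0<j<40$ in \eqref{lattice}, so $40i\neq31j$. Thus $\kappa\ge0.6$, and \eqref{kappa} gives $w>5$.

The sizes between $100$ and $2000$ are $\gamma^{155}$, $\rho\gamma^{160}$, $\gamma^{186}$, $\rho\gamma^{200}$, $\gamma^{217}$, $\rho\gamma^{240}$, and the next is $\gamma^{248}$. So these cuts have $\kappa\ge4.6$, and \eqref{kappa} again gives $w>5$.

The six remaining surpluses are read from \eqref{surplus}, with coefficients rounded to four decimals:
\[
\begin{array}{c|c|c|c}
t&s&w&w\text{ lies in}\\ \hline
q^4&\rho p^4&61.7782\,\rho-20.0508&(40,\ 43)\\
\rho p^3&q^4&30.2414-26.8646\,\rho&(3.025,\ 3.73)\\
q^3&\rho p^3&17.4568\,\rho-7.5293&(9,\ 11)\\
\rho p^2&q^3&11.3560-7.5912\,\rho&(3.66,\ 3.87)\\
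q^2&\rho p^2&4.9328\,\rho-2.8274&(2.04,\ 2.18)\\
\rho p&q^2&4.2643-2.1451\,\rho&(2.09,\ 2.15)
\end{array}
\]
This proves the claim. By Lemma 1 we reach a pair $(I^*,J^*)$ of sizes $\rho p$ and $q^2$ whose depths lie outside $H$.

These depths add up to $A\rho p+Bq^2<5.7$, so the smaller one, $z$, lies in
\[
(0.001,\,0.98)\cup(1.005,\,1.98)\cup(2.015,\,2.85).
\]
Accordingly, one of $z$, $z-1$, $z-1-\rho$ lies in $(0.001,\,0.98)$. After a reflection, $z=\max I^*-\min J^*$. At the cut of size $q$ keep the left child, which preserves $z$. Each of the last two cuts either preserves this depth or lowers it by the size of the cut, as we choose. So we can make it end in $(0.001,\,0.98)$. The final depths add up to $A\rho+B>0.99$, so both exceed $0.001>2\varepsilon$. This proves the proposition. $\Box$

\medskip
Put $\delta:=10^{-25}$. By Proposition 1, any regular pair $(\widetilde K,\widetilde K')$ close enough to $(K,\lambda K')$ consists of sets of types $(p,\delta)$ and $(q,\delta)$.

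\medskip\noindent\emph{There is a good pair of basic intervals.} The basic intervals $[0,p^{-i}]$ of $K$ and $[0,\lambda q^{-j}]$ of $\lambda K'$ have phase
\[
\log_\gamma\frac{p-1}{\lambda(q-1)}+31j-40i.
\]
As $31$ and $40$ are coprime, we can fix $i,j\ge0$ for which this lies in $[-\frac12,\frac12]$. The depths are the two lengths $Au$ and $Bv$, which exceed $v/3$, so the pair is good. By openness, the leftmost basic intervals of the same generations in $\widetilde K$ and $\widetilde K'$ also form a good pair, if the neighborhood is small enough.

\medskip\noindent\emph{Every good pair $(I,J)$ of basic intervals contains another.} Apply Proposition 2 to $(I,J)$ and rescale so that $v'=1$. Then $|I|,|J|<q^{40}<2\cdot10^{17}$. Make the same left and right choices among the actual children in $\widetilde K$ and $\widetilde K'$, and call the result $(I'',J'')$.

The endpoint created by a cut is a convex combination of the two old endpoints, and the exact and actual weights differ by at most $\delta$. So each cut increases the largest error in the endpoints by at most $2\cdot10^{17}\delta$. After at most $40$ cuts of each interval, the endpoints of $I'',J''$ are within $10^{-6}$ of those of $I',J'$. Since $|I'|,|J'|>1/3$, the sizes have relative error below $10^{-5}$, and the phase has error below $0.001$. The depths exceed $2\varepsilon-2\cdot10^{-6}=1.8\,\varepsilon$. Hence $(I'',J'')$ is good.

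\medskip
We obtain a nested sequence of good pairs $(I_k,J_k)$ of basic intervals whose generations tend to infinity. The compact sets $I_k\cap J_k$ are nonempty and decreasing, and a point common to all of them lies in $\widetilde K\cap\widetilde K'$. The theorem follows. $\Box$

\medskip
Write $K=C_\alpha$ and $K'=C_\beta$. The second result of [P1] is now immediate.

\begin{proposition}
For every real $\lambda\neq0$, the set $C_\alpha-\lambda C_\beta$ has nonempty interior.
\end{proposition}

\noindent\textbf{Proof.} For $\lambda>0$ we have shown that $(C_\alpha,\lambda C_\beta)$ has stable intersection, so $C_\alpha$ meets $\lambda C_\beta+x$ for all small $|x|$. For $\lambda<0$, the symmetry $C_\beta=1-C_\beta$ shows that $\lambda C_\beta$ is a translate of $|\lambda|C_\beta$. $\Box$

\medskip
Lemma 1 holds for arbitrary intervals, but our choice of $H$ depends on the particular slopes. The argument therefore does not settle the question raised at the end of [P1].

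\begin{openprob}[Pourbarat]
Among the pairs of middle Cantor sets with dimension sum above one and thickness product below one, does stable intersection hold on an open and dense set?
\end{openprob}

\section*{References}
\small
\begin{description}
\item[{[GLW]}] A. Gorodetski, A. Luna, W. Wood, \textit{On sums of ``small'' Cantor sets}, arXiv:2610.17005 (2026).

\item[{[HMP]}] B. Honary, C. G. Moreira, M. Pourbarat, \textit{Stable intersections of affine Cantor sets}, Bull. Braz. Math. Soc. \textbf{36} (2005), 363--378.

\item[{[K]}] S. Kakeya, \textit{On the partial sums of an infinite series}, T\^ohoku Sci. Rep. \textbf{3} (1914), 159--164.

\item[{[M1]}] C. G. Moreira, \textit{Stable intersections of Cantor sets and homoclinic bifurcations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{13} (1996), 741--781.

\item[{[M2]}] C. G. Moreira, \textit{Sums of regular Cantor sets, dynamics and applications to number theory}, Period. Math. Hungar. \textbf{37} (1998), 55--63.

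\item[{[MY]}] C. G. Moreira, J.-C. Yoccoz, \textit{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. \textbf{154} (2001), 45--96.

\item[{[N]}] S. Newhouse, \textit{Nondensity of Axiom A(a) on $S^2$}, Proc. Sympos. Pure Math. \textbf{14} (1970), 191--202.

\item[{[P1]}] M. Pourbarat, \textit{Stable intersection of middle-$\alpha$ Cantor sets}, arXiv:1306.5879 (2013).

\item[{[P2]}] M. Pourbarat, \textit{Topological structure of the sum of two affine Cantor sets}, arXiv:2411.14861 (2024).

\item[{[PT]}] J. Palis, F. Takens, \textit{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.

\item[{[T]}] Y. Takahashi, \textit{Sums of two homogeneous Cantor sets}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1817--1832.
\end{description}

\end{document}
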